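\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\charac}{char}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\CH{\mathrm{CH}}
\def\Gm{\mathbb{G}_m}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}

\begin{document}
\title[THE CHOW RING OF THE STACK OF SMOOTH SPECTRAL CURVES]{THE INTEGRAL CHOW RING OF THE STACK OF SMOOTH SPECTRAL CURVES OVER THE LINE}
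\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chow ring, spectral curve, Hitchin base, elliptic surface, del Pezzo surface}

\begin{abstract}
We compute the integral Chow ring of the stack $\cS_{n,d}$ of smooth spectral curves of rank $n\geq2$ in a line bundle of degree $d$ over a curve of genus zero, whenever $nd\geq3$. For $n=2$ this is the Chow ring of the stack of hyperelliptic curves. For $n\geq3$ every prime factor of $n-1$ contributes new relations, and their degrees are unbounded as $d$ varies. As an application, we compute the integral Chow ring of the stack of smooth Weierstrass elliptic surfaces over the line, for every positive Euler characteristic. In particular, the stack of del Pezzo surfaces of degree one has Chow ring $\Z[c_1,c_2]/(60c_1,48c_2)$.
\end{abstract}
\maketitle

\section*{Introduction}
Many moduli stacks are quotients of the complement of a discriminant in a representation. Equivariant intersection theory~\cite{EG98} provides generators for their integral Chow rings. The relations are much harder to find, because every subvariety of the discriminant has to be accounted for.

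For discriminants of binary forms this problem is well understood. Vistoli~\cite{Vis98} solved it for curves of genus two. Edidin and Fulghesu~\cite{EF09} treated hyperelliptic curves of even genus, Di Lorenzo~\cite{DL21} those of odd genus, and Fulghesu and Viviani~\cite{FViv11} studied cyclic covers of the line. Curves on a surface are more difficult. Plane cubics were treated by Fulghesu and Vistoli~\cite{FVis18}, and plane quartics by Di Lorenzo, Fulghesu and Vistoli~\cite{DFV21}. The latter work is an ingredient in Bishop's recent computation for $\mathcal M_3$~\cite{Bis26}. In both cases, the relations that come from curves with one marked singular point are not enough. For elliptic surfaces, Canning, Di Lorenzo and Inchiostro~\cite{CDI22} computed the integral Chow ring of the stack of minimal Weierstrass fibrations. Rational double points are allowed there, so the locus of singular surfaces is not removed.

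Here we solve the problem for the discriminant in the Hitchin base of the projective line, in every rank and degree. The curves involved are the smooth curves on a Hirzebruch surface that do not meet the negative section. Rank two gives hyperelliptic curves, degree one gives plane curves with a point outside the curve, and rank three in even degree gives the branch curves of Weierstrass fibrations. We know of no earlier computation in which the rank is at least three and the degree at least two.

\subsection*{Results and Strategy}
Fix integers $n\geq2$ and $d\geq1$ with $nd\geq3$. The ground field $k$ is arbitrary, subject to the condition
\begin{equation}\label{eq:char}
\charac k\nmid n(n-1)d(nd-1)(nd-2).
\end{equation}
This holds if the characteristic is $0$ or greater than $nd$.

\begin{definition}\label{def:stack}
An object of $\cS_{n,d}$ over a $k$-scheme $S$ consists of a smooth proper family $\pi:P\to S$ of curves of genus zero, a line bundle $M$ on $P$ of relative degree $d$, and sections $a_i\in H^0(P,M^i)$ for $1\leq i\leq n$, such that the curve
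\[
F=x^n+a_1x^{n-1}+\dots+a_n=0
\]
in the total space of $M$ is smooth over $S$.
\end{definition}

Write $\omega=\omega_{P/S}$. If $d$ is odd, let $c_1,c_2$ be the Chern classes of the rank two bundle $\pi_*(M\otimes\omega^{(d-1)/2})$. If $d$ is even, let $\tau$ be the class of the line bundle $\pi_*(M\otimes\omega^{d/2})$, and let $c_2,c_3$ be the Chern classes of $\pi_*\omega^{-1}$. In both cases, put
\[
\cE=\bigoplus_{i=0}^{n-2}\pi_*\bigl(M^i\oplus (M^{i+2n}\otimes\omega)\bigr),\qquad
\cF=\bigoplus_{i=0}^{n-2}\pi_*\bigl(M^{i+n}\oplus (M^{i+n}\otimes\omega)\bigr),
\]
and define classes $\gamma_j$ of degree $j$ by
\[
1+\gamma_1+\gamma_2+\cdots=c(\cE)/c(\cF).
\]
These bundles are defined on the stack of pairs $(P,M)$, so the $\gamma_j$ are universal polynomials in $c_1,c_2$ or in $\tau,c_2,c_3$. Remark~\ref{rmk:explicit} explains how to write them down.

\begin{theorem}\label{thm:main}
If $d$ is odd, then
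\[
\CH^*(\cS_{n,d})\simeq\frac{\Z[c_1,c_2]}{(\rho,\gamma_1,\gamma_2,\gamma_3,\ldots)},
\]
where $\gamma_1=n(n-1)(nd-1)c_1$ and
\[
\rho=(n-1)\left(\frac{(nd-n)(nd-n-2)}{4}c_1^2-nd(nd-2)c_2\right).
\]
If $d$ is even, then
\[
\CH^*(\cS_{n,d})\simeq\frac{\Z[\tau,c_2,c_3]}{(2c_3,\rho,\gamma_1,\gamma_2,\gamma_3,\ldots)},
\]
where $\gamma_1=2n(n-1)(nd-1)\tau$ and
\[
\rho=(n-1)\left(2n^2\tau^2-\frac{nd(nd-2)}{2}c_2\right).
\]
A class $\gamma_j$ with $j>3$ can be omitted unless $j$ divides $(n-1)d$ and is a power of a prime factor of $n-1$. After inverting $n-1$, all the $\gamma_j$ with $j>1$ can be omitted.
\end{theorem}

Taking $n=2$ and $d=g+1$, we recover the Chow ring of the stack of hyperelliptic curves of genus $g$, whose relations have degree at most three. For fixed $n\geq3$ there is no bound independent of $d$.

\begin{corollary}\label{cor:modp}
Let $p$ be a prime factor of $n-1$, and let $Q$ be the largest power of $p$ dividing $(n-1)d$. Then $\CH^*(\cS_{n,d})\otimes\F_p$ is the quotient of a polynomial ring by the single non-zero element $\gamma_Q$. The variables are $c_1,c_2$ if $d$ is odd, $\tau,c_2$ if $d$ is even and $p$ is odd, and $\tau,c_2,c_3$ otherwise. In particular, a relation of degree $Q$ is needed in Theorem~\ref{thm:main}.
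\end{corollary}

Our application concerns surfaces. For $N\geq1$, let $\cW_N^{\mathrm{sm}}$ be the stack of Weierstrass fibrations over a curve of genus zero whose total space $X$ is smooth and has $\chi(\cO_X)=N$. These are the elliptic surfaces with a section and with irreducible fibers. Let $L$ be the fundamental line bundle, which has degree $N$. We define $c_1,c_2$ for odd $N$, and $\lambda,c_2,c_3$ for even $N$, by the formulas above with $(L,N)$ in place of $(M,d)$ and $\lambda$ in place of $\tau$.

\begin{theorem}\label{thm:elliptic}
Suppose that $\charac k\nmid 6N(3N-1)(6N-1)$. If $N$ is odd, then
\[
\CH^*(\cW_N^{\mathrm{sm}})\simeq\frac{\Z[c_1,c_2]}{(12(6N-1)c_1,\ 6(N-1)(3N-4)c_1^2-24N(3N-1)c_2)}.
\]
If $N$ is even, then
\[
\CH^*(\cW_N^{\mathrm{sm}})\simeq\frac{\Z[\lambda,c_2,c_3]}{(2c_3,\ 24(6N-1)\lambda,\ 144\lambda^2-12N(3N-1)c_2)}.
\]
\end{theorem}

For elliptic K3 surfaces we have $N=2$, the class $\lambda$ is the Hodge class, and the relations are $2c_3$, $264\lambda$ and $144\lambda^2-120c_2$. The case $N=1$ gives the following.

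\begin{corollary}\label{cor:dP}
If $\charac k\neq2,3,5$, then the integral Chow ring of the stack of smooth del Pezzo surfaces of degree one is $\Z[c_1,c_2]/(60c_1,48c_2)$.
\end{corollary}

The relations in Theorem~\ref{thm:main} all come from one fact: $F$ and its derivative along the base have no common zero on the curve $\partial F/\partial x=0$. We use this both in the Chow ring and in $K$-theory. The Chern classes of the $K$-theoretic identity are the $\gamma_j$.

To show that there are no more relations, we restrict to test families. Similar restrictions are used for this purpose in~\cite{Lar21} and in~\cite[Section 6.1]{Lan24}. Our main family is the normal space to the reducible curve $x(x^{n-1}+A)=0$. There the discriminant degenerates into a union of hyperplanes, one for each node, and a Chow envelope is easy to write down. This accounts for all the relations of high degree. What remains is detected by curves with automorphisms and by the Picard group of a fixed locus.

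\subsection*{Structure of the paper}
Section~\ref{sec:prelim} presents $\cS_{n,d}$ as a quotient and fixes notation. The relations are constructed in Section~\ref{sec:relations}, and the test families are studied in Section~\ref{sec:tests}. In Section~\ref{sec:torus} we find the equivariant Chow ring for a maximal torus. Theorem~\ref{thm:main} and Corollary~\ref{cor:modp} are proved in Section~\ref{sec:main}, and the results on surfaces in Section~\ref{sec:surfaces}.

\section{Preliminaries and the geometry of $\cS_{n,d}$}\label{sec:prelim}
\subsection{Description of $\cS_{n,d}$}
Let $G=G_d=\GL_2/\mu_d$ be the automorphism group of the pair $(\P^1,M)$, where $M=\cO(d)$. Its classifying stack is the stack of pairs $(P,M)$. Put
\[
V=\bigoplus_{i=1}^nH^0(\P^1,M^i),
\]
and regard its points as monic polynomials $F$. Let $\Delta\subset V$ be the closed locus of singular curves and $U=V\setminus\Delta$. Then $\cS_{n,d}=[U/G]$.

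\begin{remark}\label{rmk:trace}
The substitution $x\mapsto x-a_1/n$ makes $U$ an equivariant vector bundle over the locus $a_1=0$. Imposing $a_1=0$ therefore changes none of the Chow rings below.
\end{remark}

By~\cite[Proposition 4.4]{AV04}, the group $G$ is isomorphic to $\GL_2$ for odd $d$, and to $\PGL_2\times\Gm$ for even $d$. The corresponding tautological bundles are those of the Introduction, see~\cite[Section 2]{CDI22}. By the computation of $\CH^*(B\PGL_2)$ in~\cite{Pan98,MV06}, we have
\[
R_G:=\CH^*(BG)=\begin{cases}\Z[c_1,c_2]&\text{if $d$ is odd},\\ \Z[\tau,c_2,c_3]/(2c_3)&\text{if $d$ is even}.\end{cases}
\]

Let $t$ be the affine coordinate on $\P^1$, and let $T\subset G$ be the maximal torus that rescales $t$ and $x$. The characters $m$ and $s$ by which it acts on the fibers of $M$ and $\omega$ at $t=0$ form a basis of its character group. Hence
\[
R:=\CH^*(BT)=\CH^*_G(\P^1)=\Z[m,s].
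\]
The monomials $t^jx^{n-i}$, for $1\leq i\leq n$ and $0\leq j\leq id$, form a basis of $V$, and $t^jx^{n-i}$ has weight $im+js$.

Choose $w\in G$ exchanging $0$ and $\infty$. It acts on $R$ by the involution $f\mapsto\bar f$ with $\bar m=m+ds$ and $\bar s=-s$. The projection $\pi:[\P^1/G]\to BG$ gives maps $\pi^*:R_G\to R$ and $\pi_*:R\to R_G$. By the localization formula,
\[
\pi^*\pi_*f=\partial f:=\frac{\bar f-f}{s}.
\]
The pullback is given by
\begin{equation}\label{eq:pullback}
\begin{aligned}
c_1&\mapsto 2m+ds,& c_1^2-4c_2&\mapsto s^2&&&&\text{if $d$ is odd},\\
\tau&\mapsto m+\tfrac d2s,& c_2&\mapsto-s^2,& c_3&\mapsto0&&\text{if $d$ is even}.
\end{aligned}
\end{equation}
In particular, it is injective in degrees at most two. We often omit $\pi^*$ from the notation.

Let $V_4\subset\PGL_2$ be the Klein group generated by $t\mapsto-t$ and $t\mapsto1/t$. The representation $H^0(\P^1,\omega^{-1})$ is the sum of its three non-trivial characters. Writing $\CH^*(BV_4)\otimes\F_2=\F_2[v_1,v_2]$, we obtain an injection
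\begin{equation}\label{eq:klein}
\F_2[c_2,c_3]\hookrightarrow\F_2[v_1,v_2],\qquad c_2\mapsto v_1^2+v_1v_2+v_2^2,\quad c_3\mapsto v_1v_2(v_1+v_2).
\end{equation}

\begin{remark}\label{rmk:explicit}
The weights of $H^0(M^i)$ are $im+js$ for $0\leq j\leq id$, and those of $H^0(M^i\otimes\omega)$ are $im+js$ for $0<j<id$. This expresses $c(\cE)/c(\cF)$ as a quotient of products of linear factors in $R$. For odd $d$, this determines the $\gamma_j$. For even $d$, it determines them modulo $c_3$, and the remaining terms are found by restricting the same representations to $V_4\times\Gm$ and using~\eqref{eq:klein}.
\end{remark}

\subsection{Ideals of relations}
For a linear algebraic group $\Gamma$ acting on a smooth variety $Y$, set
\[
\Rel_\Gamma(Y)=\ker\bigl(\CH^*(B\Gamma)\to\CH^*_\Gamma(Y)\bigr).
\]
If $Y$ is open in a representation, this ring map is surjective, and its kernel is the image of the pushforward from the complement of $Y$. Thus we need to compute
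\[
I_G:=\Rel_G(U)\subset R_G.
\]
We first compute $I:=\Rel_T(U)\subset R$. Since $\CH^*_T(U)=\CH^*_G(\P^1\times U)$, we have
\[
\pi^*I_G\subset I,\qquad\pi_*I\subset I_G.
\]

Relations are preserved by restriction to subgroups and by equivariant pullback. In particular, they restrict to zero on the stabilizer of any rational point. For the torus $T$, this says that if $F\in U(k)$, then $I$ is contained in the ideal generated by the weights of the monomials of $F-x^n$.

We also need the standard formula for the Chow ring of a root gerbe.

\begin{lemma}\label{lem:root}
Let $\Gamma=\Gamma_0\times\Gm$ act on $Y$, and let $y$ be the class of the standard character of $\Gm$. Define a second action by composing with the $r$-th power map of $\Gm$, and call $u$ the class of the standard character for this action. Then the ideal of relations of the second action is generated by the image of $\Rel_\Gamma(Y)$ under $y\mapsto ru$.
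\end{lemma}
\begin{proof}
The second quotient stack is the complement of the zero section in a line bundle of class $ru-y$ over $[Y/\Gamma]\times B\Gm$. Its Chow ring is therefore $\CH^*_\Gamma(Y)[u]/(ru-y)$.
\end{proof}

\begin{notation}
From now on,
\[
e=n-1,\qquad D=ed,\qquad\sigma=2m+ds,
\]
\[
\beta=nm(nm+s),\qquad\alpha=\partial\beta=n(nd-1)\sigma.
\]
We also use the class $\beta_0=(\beta+\bar\beta)/2$, which is integral when $d$ is even. It satisfies
\begin{equation}\label{eq:beta0}
\beta_0=\frac{n^2\sigma^2+nd(nd-2)s^2}{4},\qquad\beta=\beta_0-\frac{s\alpha}{2},\qquad\partial(s\beta)=-2\beta_0.
\end{equation}
For $f\in R$, we write $f(a,b)$ for its value at $m=a$, $s=b$.
\end{notation}

\section{Some relations in the Chow ring of $\cS_{n,d}$}\label{sec:relations}
\begin{proposition}\label{prop:relations}
We have $e\beta\in I$, and $\gamma_j\in I_G$ for every $j\geq1$.
\end{proposition}
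\begin{proof}
Let $C\subset\Tot(M)\times U$ be the zero scheme of $\partial F/\partial x$. Since $n$ is invertible, the projection $\varphi:C\to\P^1\times U$ is finite and flat of degree $e$, and $\varphi_*\cO_C=\bigoplus_{i=0}^{e-1}M^{-i}$.

Let $\mathcal J$ be the bundle of first order principal parts of $M^n$ on $\P^1$. It is an extension of $M^n$ by $M^n\otimes\omega$. Along $C$ the vertical derivative of $F$ vanishes, so the first jet of $F$ is an invariant section of $\varphi^*\mathcal J$, given locally by $(F,\partial F/\partial t)$. It has no zeros, because the curves in $U$ are smooth. Hence $c_2(\varphi^*\mathcal J)\cap[C]=0$. As $c_2(\mathcal J)=\beta$, pushing forward gives $e\beta\in I$.

The Koszul complex of the same section is exact. Twisting it by $M^{e-1}$ and applying $\varphi_*$, we find that
\[
\eta:=(1+M+\dots+M^{e-1})(M^n-1)(M^n\otimes\omega-1)
\]
is zero in $K_0^G(\P^1\times U)$. None of the line bundles in the expansion of $\eta$ has higher cohomology on $\P^1$. Its pushforward to $U$ is therefore $[\cE]-[\cF]$, and we get $c(\cE)=c(\cF)$ on $[U/G]$.
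\end{proof}

We need only two pieces of numerical information about the $\gamma_j$.

\begin{lemma}\label{lem:low}
In $R$ we have
\begin{align*}
\gamma_1&=e\alpha,\\
\gamma_1^2-2\gamma_2&=e(3n-2)\,\partial(m\beta),\\
\gamma_1^3-3\gamma_1\gamma_2+3\gamma_3&=\frac e2\,\partial\bigl(((3n-2)(5n-3)m^2+nms)\beta\bigr).
\end{align*}
\end{lemma}
\begin{proof}
By Grothendieck--Riemann--Roch, the Chern character of $\cE-\cF$ is obtained by applying $\partial$ to
\[
\frac{\exp(em)-1}{\exp(m)-1}\,(\exp(nm)-1)(\exp(nm+s)-1)\,\frac{s}{\exp(s)-1}.
\]
Since $\exp(y)-1=y\exp(y/2+y^2/24+\cdots)$, this equals
\begin{multline*}
e\beta\exp\left(\frac{3n-2}{2}m+\frac{n(3n-2)m^2+2nms}{24}+\cdots\right)\\
=e\beta\left(1+\frac{3n-2}{2}m+\frac{(3n-2)(5n-3)m^2+nms}{12}+\cdots\right).
\end{multline*}
The left hand sides in the statement are $j!\,\mathrm{ch}_j(\cE-\cF)$ for $j=1,2,3$.
\end{proof}

\begin{lemma}\label{lem:binomial}
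For every $j\geq1$, we have $\gamma_j(1,0)\equiv\binom Dj\pmod e$.
\end{lemma}
\begin{proof}
Restrict to the subgroup $\mu_e\subset T$ defined by $s=0$ and $em=0$, and let $\chi$ be its character with first Chern class $m$. Since $\chi^n=\chi$, the class $\cE-\cF$ restricts to
\[
\sum_{i=0}^{e-1}\Bigl((id+1)\chi^i-2(i+n)d\,\chi^{i+1}+((i+2n)d-1)\chi^{i+2}\Bigr)
=d(\chi-1)^2\sum_{i=0}^{e-1}i\chi^i.
\]
Now $(\chi-1)\sum i\chi^i=e-\sum\chi^i$, so this is $D(\chi-1)$. Its total Chern class is $(1+m)^D$.
\end{proof}

The relation $\rho$ comes from $e\beta$. Put
\[
z=m+\tfrac{d-1}{2}s\quad\text{if $d$ is odd},\qquad z=-s\quad\text{if $d$ is even}.
\]
The $R_G$-module $R$ is generated by $1$ and $z$, and $\pi_*z=\gcd(2,d)$.

\begin{lemma}\label{lem:rho}
We have $\pi_*(e\beta R)=(\gamma_1,\rho)$. In particular, $\rho\in I_G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:low}, $\pi_*(e\beta)=\gamma_1$. For even $d$, equations~\eqref{eq:pullback} and~\eqref{eq:beta0} give $\pi_*(ez\beta)=2e\beta_0=\rho$. For odd $d$ we have $z=(\sigma-s)/2$, so
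\[
\pi_*(z\beta)-c_1\pi_*(\beta)=\beta_0-\frac{\sigma\alpha}{2}
=\frac{(nd-n)(nd-n-2)}4c_1^2-nd(nd-2)c_2.
\]
Multiplying by $e$ gives $\rho$.
\end{proof}

Thus the relations of Theorem~\ref{thm:main} hold over $k$. Extending the ground field does not change $R_G$ or $R$, and it can only enlarge the ideals of relations. For the rest of the paper we may therefore assume that $k$ is algebraically closed.

\section{Three test families}\label{sec:tests}
\subsection{Cyclic covers}
The curve $x^n+a_n=0$ is smooth whenever $a_n$ has simple zeros. The following Lemma is a version for the torus of the computations in~\cite{EF09,FViv11}. We include a short proof.

\begin{lemma}\label{lem:cyclic}
We have $I\subset(\alpha,\beta)$.
\end{lemma}
\begin{proof}
Put $r=nd$, and let $Y$ be the space of binary forms of degree $r$ with simple zeros. Write $\Z[h,s]$ for the Chow ring of the classifying stack of the maximal torus of $G_r$, so that $t^j$ has weight $h+js$. The torus $T$ acts on $Y$ through $h=nm$. By Lemma~\ref{lem:root}, it suffices to show that every homogeneous relation $f\in\Z[h,s]$ for $Y$ lies in
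\[
\bigl((r-1)(2h+rs),\ h(h+s)\bigr).
\]

The complement of $Y$ is defined by the discriminant. This polynomial is irreducible because $\charac k\neq2$, and its weight is $(r-1)(2h+rs)$. This settles degree one.

Suppose that $\deg f\geq2$. By~\eqref{eq:char}, the four forms
\[
1+t^r,\qquad 1+t^{r-1},\qquad t+t^r,\qquad t+t^{r-1}
\]
belong to $Y$. Their stabilizers show that $r(r-1)$ divides the value of $f$ at $(h,s)=(0,1)$, and that $(r-1)(r-2)$ divides its value at $(-1,1)$. These two integers are the values of $(r-1)(2h+rs)$ at the same points. In each positive degree, evaluation at the two points maps onto $\Z^2$, and its kernel consists of the multiples of $h(h+s)$. The claim follows.
\end{proof}

\subsection{Smoothing a reducible curve}
In this Subsection $n\geq3$. Let $K$ be an extension of $k$, and let $H\subset G$ be a finite abelian group of order invertible in $k$. Fix an $H$-invariant form $A\in H^0(\P^1_K,M^e)$ whose zero scheme $Z$ is \'etale over $K$, of degree $D$. Put $W=H^0(\P^1_K,M^n)$, and let $W^\circ\subset W$ consist of the forms that do not vanish at any point of $Z$.

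\begin{lemma}\label{lem:smoothing}
For every $B\in W^\circ(K)$, the curve $x^n+Ax+\varepsilon B=0$ is smooth for all but finitely many $\varepsilon$. Moreover, $\Rel_H(U)\subset\Rel_H(W^\circ)$.
\end{lemma}
\begin{proof}
Let $\Xi\subset\A^1\times W$ be the closure of the set of pairs $(\varepsilon,B)$ for which $\varepsilon\neq0$ and $F=x^n+Ax+\varepsilon B$ is singular. We claim that $\Xi$ does not meet $\{0\}\times W^\circ$.

A point of $\Xi$ with $\varepsilon=0$ is the specialization of such a pair over a valuation ring $\cO$ with algebraically closed fraction field. By properness, a singular point of the generic curve extends to an $\cO$-point. It reduces to a singular point of $x(x^e+A)=0$. Both $x=0$ and $x^e+A=0$ are smooth, so the reduction has $x=0$ and lies over $Z$. In an affine chart containing it, the $\cO$-point has coordinates $(t,x)$, and $A'(t)$ is a unit. We have
\[
0=\frac{\partial F}{\partial t}=A'(t)x+\varepsilon B'(t),\qquad
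0=F-x\frac{\partial F}{\partial x}=-ex^n+\varepsilon B(t).
\]
The first equation gives $x\in\varepsilon\cO$, and the second then gives $B(t)\in\varepsilon^{n-1}\cO$. So the reduction of $B$ vanishes at a point of $Z$. This proves the claim, and with it the first assertion.

Let $X=(\A^1\times W^\circ)\setminus\Xi$, with $H$ acting trivially on $\A^1$. Let $\iota:W^\circ\to X$ be the inclusion of the fiber over $0$. The complement of this fiber maps equivariantly to $U$. Hence the image in $\CH^*_H(X)$ of an element of $\Rel_H(U)$ has the form $\iota_*\zeta$. The normal bundle of $\iota$ is equivariantly trivial, so $\iota^*\iota_*\zeta=0$.
\end{proof}

For a non-empty subset $\Sigma\subset Z(K^{\mathrm{sep}})$, let $H_\Sigma$ be its stabilizer in $H$, and let $o(\Sigma)$ be the cardinality of its orbit under $H\times\Gal(K^{\mathrm{sep}}/K)$. The rings $\CH^*(BH)$ and $\CH^*(BH_\Sigma)$ are the symmetric algebras of the character groups. They are therefore independent of the field, and restriction from the first to the second is surjective. Choose $E_\Sigma\in\CH^*(BH)$ restricting to the top Chern class of the $H_\Sigma$-representation $H^0(\Sigma,M^n)$.

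\begin{proposition}\label{prop:envelope}
The ideal $\Rel_H(U)$ is contained in the ideal generated by the classes $o(\Sigma)E_\Sigma$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:smoothing}, it is enough to consider classes pushed forward from $W\setminus W^\circ$. Regard each orbit $O$ of non-empty subsets as a finite \'etale $K$-scheme with an action of $H$, and put
\[
W_O=\{(\Sigma,B)\in O\times W: B|_\Sigma=0\}.
\]
Since $nd\geq D$, the restriction $W\to H^0(\Sigma,M^n)$ is surjective. Thus $W_O$ is a vector subbundle of $O\times W$.

Stratify $W\setminus W^\circ$ by the orbit of the set of zeros of $B$ on $Z$. The finite map $W_O\to W$ is an isomorphism over the stratum indexed by $O$. Hence these maps form an equivariant Chow envelope. By induction on the strata, the groups $\CH^*_H(W_O)=\CH^*_H(O)$ together surject onto $\CH_*^H(W\setminus W^\circ)$.

The image of $\zeta\in\CH^*_H(O)$ in $\CH^*(BH)$ is obtained by multiplying by the top Chern class of $(O\times W)/W_O$ and pushing forward from $O$. We may compute it over $K^{\mathrm{sep}}$. There $O$ is a disjoint union of copies of $H/H_\Sigma$, which the Galois group permutes transitively. The product is Galois invariant, and the Galois group acts trivially on $\CH^*(BH_\Sigma)$. So on all the copies the product is the restriction of the same class $gE_\Sigma$, for some $g\in\CH^*(BH)$. By the projection formula, its pushforward is $o(\Sigma)gE_\Sigma$.
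\end{proof}

We apply this to two forms $A$. Define
\[
\fb=(em,Ds)\subset R,\qquad\Pi_j=m(m+s)\cdots(m+(j-1)s).
\]

\begin{corollary}\label{cor:bound}
We have
\[
I\subset\fb+\Bigl(\frac Dj\,\Pi_j\ :\ j\mid D\Bigr).
\]
In particular, $I\subset(m,Ds)$.
\end{corollary}
\begin{proof}
Take $K=k$ and $A=t^D-1$. Let $H=\mu_e\times\mu_D\subset T$ be defined by $em=Ds=0$, so that $\CH^*(BH)=R/\fb$. The first factor acts trivially on $Z$, and the second acts simply transitively. Hence $H_\Sigma=\mu_e\times\mu_j$ for some $j\mid D$, and $o(\Sigma)=D/j$.

The set $\Sigma$ is a union of $\mu_j$-orbits. The sections of $M^n$ over one of them have basis $1,t,\ldots,t^{j-1}$. Since $nm=m$ on $H$, we can take $E_\Sigma=\Pi_j^{|\Sigma|/j}$.
\end{proof}

\begin{corollary}\label{cor:kleinbound}
Suppose that $n$ is odd and $d$ is even. Let $Q\geq4$ be the largest power of $2$ dividing $D$, and put $\Phi=\tau^4+c_2\tau^2+c_3\tau$. Then the image of $I_G$ in $\F_2[\tau,c_2,c_3]$ is contained in $(\Phi^{Q/4})$.
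\end{corollary}
\begin{proof}
Take $H=V_4\times\mu_2\subset\PGL_2\times\Gm$ and $K=k(y)$. The quartics $1+t^4$ and $t^2$ are $V_4$-invariant sections of $\omega^{-2}$. As $e$ is even, the form
\[
A=(1+t^4)^{D/4}-y\,(t^2)^{D/4}
\]
is $H$-invariant. Its zeros are simple and form $D/4$ free $V_4$-orbits. The Galois group permutes these orbits simply transitively, through a cyclic quotient of order $D/4$.

Suppose that $o(\Sigma)$ is odd. Then $H_\Sigma=H$, so $\Sigma$ is a union of $V_4$-orbits. Its stabilizer in the cyclic quotient has odd index, so the number of these orbits is a multiple of $Q/4$. Since $n$ is odd, the sections of $M^n$ over one orbit form the regular representation of $V_4$ tensored with the sign character of $\mu_2$. By~\eqref{eq:klein}, the top Chern class of this representation is
\[
\tau(\tau+v_1)(\tau+v_2)(\tau+v_1+v_2)=\Phi.
\]
Thus every element of $I_G$ is divisible by $\Phi^{Q/4}$ in $\F_2[\tau,v_1,v_2]$. As $\Phi$ is monic in $\tau$, the quotient lies in the subring $\F_2[\tau,c_2,c_3]$.
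\end{proof}

\subsection{The Picard group of a fixed locus}
Put
\[
\delta=\gcd(2,d),\qquad\nu=\frac{nd-2}{\delta}.
\]
When a prime divides both $e$ and $\nu$, two curves with automorphisms show that its powers in $e$ and in $\nu$ each divide the order of $m^i$. We need their product to divide it.

\begin{proposition}\label{prop:fixed}
Let $p$ be a prime dividing both $e$ and $\nu$, and let $q_1$ and $q_2$ be the largest powers of $p$ dividing them. If $cm^i\in I$ for an integer $c$, then $q_1q_2$ divides $c$.
\end{proposition}
\begin{proof}
The integers $d/\delta$ and $2/\delta$ are coprime. Since $p$ divides $\nu=n(d/\delta)-2/\delta$ and does not divide $n$, it divides neither of them. Let $T_1\simeq\Gm$ be the subtorus of $T$ on which
\[
m=-\frac d\delta u,\qquad s=\frac2\delta u,
\]
where $u$ is the standard character. Conjugation by $w$ inverts $T_1$.

The monomials $t$ and $t^{nd-1}$ have $T_1$-weights $-\nu u$ and $\nu u$. So the smooth curve $x^n+t+t^{nd-1}$ is fixed by $\mu_{q_2}\subset T_1$. The weights of $x$ and $t^Dx$ are multiples of $e$. Choose $0\leq j<q_1$ with $j(2/\delta)\equiv n(d/\delta)\pmod{q_1}$. Then
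\[
x^n+(t^D-1)x+\varepsilon t^j
\]
is fixed by $\mu_{q_1}$, and it is smooth for general $\varepsilon$ by Lemma~\ref{lem:smoothing}.

Let $q=\min(q_1,q_2)$ and $q'=\max(q_1,q_2)$. Let $V'\subset V$ be the subspace fixed by $\mu_q$. It is stable under $T$ and $w$, and contains both curves above as well as the monomials $x$ and $t$. We claim that every divisorial component of $V'\cap\Delta$ is stable under $w$.

Write $F=F_0(x)+tF_1(x)+\cdots$. This curve has a singular point over $t=0$ exactly when $F_1$ vanishes at a multiple root of $F_0$. Having a multiple root is a non-trivial condition on $F_0$, because $x^n+x$ is separable. If it holds and all other coefficients are fixed, only finitely many values of the constant term of $F_1$ give a singular point. Hence the curves singular over $0$ have codimension at least two in $V'$. Applying $w$, the same holds over $\infty$.

The rest of $\Tot(M)$ is the union of two $T$-orbits, given by $x=0$ and $x\neq0$. Each is stable under $w$. Let $\Omega$ be one of them. The curves in $V'$ that are singular at a given point of $\Omega$ form an affine subspace, possibly empty. Those singular somewhere on $\Omega$ form the union of its $T$-translates. This set is stable under $w$, and it is irreducible or empty. The claim follows.

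Now consider the action of $T_1/\mu_q$ on $V'\cap U$, and write $y$ for the standard character of this group, which pulls back to $qu$. A divisor stable under $w$ has class zero, because $w$ sends $y$ to $-y$. So there are no non-zero relations in degree one. Also, some point of $V'\cap U$ is fixed by $\mu_{q'}/\mu_q$. Therefore
\[
\Rel_{T_1/\mu_q}(V'\cap U)\subset\bigl((q'/q)\,y^2\bigr).
\]
Lemma~\ref{lem:root} gives $\Rel_{T_1}(V'\cap U)\subset(qq'u^2)$. The relation $cm^i$ restricts to $c(-d/\delta)^iu^i$, and $p$ does not divide $d/\delta$. Hence $qq'=q_1q_2$ divides $c$.
\end{proof}

\section{The $T$-equivariant Chow ring}\label{sec:torus}
Let $I_0\subset R$ be generated by $e\beta$, $\gamma_1$, $\gamma_2$, and those $\gamma_j$ for which $j$ divides $D$ and is a power of a prime factor of $e$.

\begin{theorem}\label{thm:torus}
We have $I=I_0$.
\end{theorem}

Proposition~\ref{prop:relations} gives $I_0\subset I$. We prove equality one prime at a time. Throughout this Section we fix a prime $p$ and tensor all rings and ideals with $\Z_{(p)}$, without changing notation. Divisibility is understood in $\Z_{(p)}$.

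If $p\nmid e$, Lemmas~\ref{lem:cyclic} and~\ref{lem:low} already give
\begin{equation}\label{eq:tame}
I=(\alpha,\beta)=(\gamma_1,e\beta).
\end{equation}
So assume that $p\mid e$. Then $n\geq3$, and $n$ is a unit.

\subsection{Relations modulo $\fb$}
\begin{lemma}\label{lem:modb}
We have $I=I_0+(I\cap\fb)$.
\end{lemma}
\begin{proof}
It is enough to show that $I\subset I_0+\fb$. If $j\mid D$ and $j'$ is the largest power of $p$ dividing $j$, then $(D/j)\Pi_j$ is a multiple of $(D/j')\Pi_{j'}$. So only powers of $p$ are needed in Corollary~\ref{cor:bound}. We prove by induction that $(D/j)\Pi_j\in I_0+\fb$ for each power $j$ of $p$ dividing $D$.

If $e$ divides $D/j$, this class is a multiple of $em$. This includes the case $j=1$. Otherwise $pD/j$ divides $e$. Applying Corollary~\ref{cor:bound} to the relation $\gamma_j$ of degree $j$, we get
\[
\gamma_j\equiv c\,\frac Dj\,\Pi_j+\sum_{j'<j}g_{j'}\frac D{j'}\,\Pi_{j'}\pmod\fb,
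\]
where $c\in\Z_{(p)}$, $g_{j'}\in R$, and $j'$ runs through powers of $p$. Evaluate at $(1,0)$ and reduce modulo $pD/j$. Lemma~\ref{lem:binomial} gives
\[
c\,\frac Dj\equiv\binom Dj=\frac Dj\binom{D-1}{j-1}\pmod{pD/j}.
\]
As $j$ is a power of $p$ dividing $D$, each factor of $\binom{D-1}{j-1}=\prod_{l=1}^{j-1}(D-l)/l$ is a unit. Hence $c$ is a unit, and the induction hypothesis finishes the proof.
\end{proof}

It remains to show that every homogeneous $f\in I\cap\fb$ lies in $I_0$. There are two cases.

\subsection{The case $p\mid nd-1$}
Here $d$ and $nd-2$ are units. We use the curve
\[
F=x^n+t^Dx+t.
\]
It is smooth. Indeed, at a singular point in the affine chart, $\partial F/\partial t=0$ forces $xt\neq0$. The equations $\partial F/\partial x=\partial F/\partial t=0$ give $t^Dx=-nx^n$ and $t=nDx^n$. Then $F=e(nd-1)x^n$, which is non-zero by~\eqref{eq:char}. Over $\infty$, the polynomial becomes $x^n+x$, which is separable.

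Exchanging $0$ and $\infty$ gives a second smooth curve, $x^n+x+t^{nd-1}$. The two stabilizers show that
\begin{equation}\label{eq:twocurves}
I\subset\bigl(s+nm,\ e(nd-1)m\bigr)\cap\bigl(m+(nd-1)s,\ e(nd-1)s\bigr).
\end{equation}

If $\deg f=1$, then $f=c\alpha$ by Lemma~\ref{lem:cyclic}. Since $\alpha(1,-n)=n(nd-1)(2-nd)$, the first ideal in~\eqref{eq:twocurves} shows that $e\mid c$. Hence $f\in(\gamma_1)$.

If $\deg f\geq2$, write $f=eg$, which is possible because $f\in\fb$. By~\eqref{eq:twocurves}, both $g(1,-n)$ and $g(0,1)$ are divisible by $nd-1$. In each positive degree, evaluation at $(1,-n)$ and $(0,1)$ maps onto $\Z_{(p)}^2$, with kernel the multiples of $\beta$. Both values of $\alpha$ are unit multiples of $nd-1$. Therefore $g\in(\alpha,\beta)$, and $f\in(\gamma_1,e\beta)$.

\subsection{The case $p\nmid nd-1$}
Here $I_0$ contains $e\sigma$ and $em(nm+s)$.

If $\deg f=1$, then again $f=c\alpha$. Since $I\subset(m,Ds)$ and $\alpha(0,1)=n(nd-1)d$, we get $e\mid c$. Hence $f\in(\gamma_1)$.

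Suppose that $i=\deg f\geq2$. Modulo $I_0$ we have
\[
Ds\equiv-2em,\qquad ems\equiv-nem^2.
\]
Since $f\in\fb$, it follows that $f\equiv cem^i$ for some $c\in\Z_{(p)}$. In particular $cem^i\in I$. We conclude that $\nu\mid c$: this is automatic if $p\nmid\nu$, and follows from Proposition~\ref{prop:fixed} otherwise. So it suffices to prove that $e\nu m^2\in I_0$.

If $p$ is odd, this follows from $0\equiv em\sigma\equiv(2-nd)em^2$. If $p=2$, then $n$ is odd and $d$ is even. We have $\partial(m\beta)=m\alpha+d\beta+ds\alpha$, so Lemma~\ref{lem:low} gives
\[
\frac e2\,\alpha\gamma_1-\gamma_2=(3n-2)\Bigl(\frac e2\,m\alpha+\frac d2\,e\beta+\frac d2\,s\gamma_1\Bigr).
\]
Thus $(e/2)m\sigma\in I_0$. Finally,
\[
\frac e2\,m\sigma=em^2+\frac d2\,ems\equiv\Bigl(1-\frac{nd}2\Bigr)em^2=-e\nu m^2.
\]
This completes the proof of Theorem~\ref{thm:torus}.\qed

\section{Computation of $\CH^*(\cS_{n,d})$}\label{sec:main}
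Let $J\subset R_G$ be generated by $\rho,\gamma_1,\gamma_2,\gamma_3$, and those $\gamma_j$ for which $j$ divides $D$ and is a power of a prime factor of $e$. We know that $J\subset I_G$. To prove Theorem~\ref{thm:main}, we again localize at a prime $p$. We show that $I_G=J$, and that $I_G=(\gamma_1,\rho)$ when $p\nmid e$.

\subsection{The case where $d$ or $p$ is odd}\label{subsec:odd}
Let $f\in I_G$. By Theorem~\ref{thm:torus}, $\pi^*f\in e\beta R+JR$. The projection formula and Lemma~\ref{lem:rho} give
\[
\gcd(2,d)\,f=\pi_*(z\,\pi^*f)\in J.
\]
As $\gcd(2,d)$ is a unit, $f\in J$. If $p\nmid e$, the same argument with~\eqref{eq:tame} gives $f\in(\gamma_1,\rho)$.

\subsection{The case where $p=2$ and $d,n$ are even}
Put $r=nd$, which is a multiple of $4$. The formulas for $\gamma_1$ and $\rho$ give
\[
(\gamma_1,\rho)=(2n\tau,\ rc_2).
\]
Let $Y$ be the space of forms of degree $r$ with simple zeros, with the action of $G_r=\PGL_2\times\Gm$. Denote the generator of degree one of $\CH^*(BG_r)$ by $\tau'$. We claim that
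\[
\Rel_{G_r}(Y)\subset\fd:=(2\tau',\ \tau'^2,\ \tau'c_3,\ rc_2).
\]

The stabilizer of $1+t^r$ contains a cyclic group whose classifying stack has Chow ring $\Z[s]/(rs)$. On this group $\tau'=(r/2)s$, $c_2=-s^2$ and $c_3=0$. Since $4\mid r$, the stabilizer also contains $V_4\times\{1\}$. Restriction to either subgroup kills $\fd$.

Modulo $\fd$, a homogeneous relation has the form
\[
a\,c_2^i+c_3g(c_2,c_3)\qquad\text{or}\qquad a\,\tau'c_2^i+c_3g(c_2,c_3),
\]
with $a\in\Z_{(2)}$. Restriction to the cyclic group shows that $r\mid a$ in the first case and $2\mid a$ in the second. So the first term lies in $\fd$. Restriction to $V_4$ then gives $c_3g=0$, by~\eqref{eq:klein}. This proves the claim.

Now restrict $I_G$ to the family $x^n+a_n$ and apply Lemma~\ref{lem:root} with $\tau'=n\tau$. Since $n$ is even, we obtain
\[
I_G\subset(2n\tau,\ n^2\tau^2,\ n\tau c_3,\ rc_2)=(2n\tau,\ rc_2)=(\gamma_1,\rho).
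\]

\subsection{The case where $p=2$, $d$ is even and $n$ is odd}
We first work modulo $c_3$.

\begin{lemma}\label{lem:modc3}
We have $I_G\subset J+(c_3)$.
\end{lemma}
\begin{proof}
Identify $R'=R_G/(c_3)$ with the subring $\Z_{(2)}[\tau,s^2]$ of $R$, so that $R=R'\oplus R's$. Put $\overline R=R'/JR'$, and let
\[
a=e\tau,\qquad b=e\beta_0,\qquad\theta=n(nd-1).
\]
The integer $\theta$ is odd, and
\[
\gamma_1=2\theta a,\qquad\rho=2b,\qquad e\beta=b-\theta as.
\]
Let $f\in I_G$. By Theorem~\ref{thm:torus}, $\pi^*f\in e\beta R+JR$. Projecting to the summand $R'$, we see that the image of $f$ in $\overline R$ belongs to the ideal $(a,b)$.

We determine this ideal. In $\overline R$ we have $2a=2b=0$. Since $m=\tau-(d/2)s$, equation~\eqref{eq:beta0} gives
\[
\frac e2\,\partial(m\beta)=\theta\tau a+\frac d2\,b,\qquad
\frac e2\,\partial(ms\beta)=-\tau b-\frac d2\,\theta s^2a.
\]
The first expression is zero in $\overline R$ by the second formula of Lemma~\ref{lem:low}, because $\gamma_1^2/2=\theta a\gamma_1$. The second is zero by the third formula, because $5n-3$ is even and $\partial(em^2\beta)\in(\gamma_1,\rho)$ by Lemma~\ref{lem:rho}. Hence
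\[
\tau a=\frac d2\,b,\qquad\tau b=\frac d2\,s^2a\qquad\text{in }\overline R.
\]
It follows that the degree $i$ part of $(a,b)$ has at most one non-zero element. This is $s^{i-1}a$ if $i$ is odd, and $s^{i-2}b$ if $i$ is even.

By Corollary~\ref{cor:bound}, setting $m=0$ defines a homomorphism $\overline R\to\Z_{(2)}[s]/(Ds)$ that kills $f$. It sends $a$ to $(D/2)s$. It also kills $\beta$, so it sends $b$ to $(D/2)s^2$. It is therefore injective on $(a,b)$, and $f=0$ in $\overline R$.
\end{proof}

It remains to consider a relation of the form $c_3g$. This depends only on the reduction of $g$ in $\F_2[\tau,c_2,c_3]$. Let $Q$ be the largest power of $2$ dividing $D$. The integer $\binom DQ$ is odd, so Lemma~\ref{lem:binomial} shows that $\gamma_Q$ is non-zero modulo $2$. By Corollary~\ref{cor:kleinbound} and a comparison of degrees,
\begin{equation}\label{eq:dickson}
\gamma_Q\equiv\Phi^{Q/4}\pmod2.
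\end{equation}
The same Corollary shows that $\Phi^{Q/4}$ divides $c_3g$ modulo $2$. As it is coprime to $c_3$, it divides $g$. Thus $c_3g\in(\gamma_Q)\subset J$. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The Chow ring modulo a prime}
\begin{proof}[Proof of Corollary~\ref{cor:modp}]
If $p=2$ and $d$ is even, the statement follows from Corollary~\ref{cor:kleinbound} and~\eqref{eq:dickson}.

Otherwise $R/pR$ is free over $R_G/pR_G$, with basis $1,z$. By Corollary~\ref{cor:bound}, the image of $I$ in $R/pR$ is contained in $(\Pi_Q)$. By Lemma~\ref{lem:binomial}, the class $\gamma_Q$ is non-zero modulo $p$, so it is a unit multiple of $\Pi_Q$. Every element of $I_G$ is therefore divisible by $\gamma_Q$ in $R/pR$, and hence also in $R_G/pR_G$.
\end{proof}

\section{Elliptic surfaces and del Pezzo surfaces of degree one}\label{sec:surfaces}
Take $n=3$ and $d=2N$, so that $e=2$ and $D=4N$. Condition~\eqref{eq:char} is then the hypothesis of Theorem~\ref{thm:elliptic}.

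By~\cite[Section 2]{CDI22}, the stack of minimal Weierstrass fibrations is the quotient by $G_N$ of an open subset of $H^0(\cO(4N))\oplus H^0(\cO(6N))$. The pair $(A,B)$ corresponds to the surface $y^2=x^3+Ax+B$. This surface is smooth exactly when the curve $x^3+Ax+B=0$ is smooth, and in that case it is minimal. By Remark~\ref{rmk:trace},
\[
\CH^*(\cW_N^{\mathrm{sm}})=\CH^*_{G_N}(U),
\]
where $G_N$ acts through the homomorphism $G_N\to G_{2N}$ given by $M=L^2$.

\subsection{The case of odd $N$}
\begin{lemma}\label{lem:cubic}
For $n=3$ and $d=2N$, we have $I\subset(2,m)\cdot(\alpha,\beta)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cyclic}, a homogeneous element of $I$ can be written as $f=g\alpha+g'\beta$, with $g$ and $g'$ homogeneous. Modulo $2$ we have $\alpha\equiv0$ and $\beta\equiv m(m+s)$. Since $4\mid D$, Corollary~\ref{cor:bound} shows that $f$ is divisible modulo $2$ by $\Pi_4\equiv m^2(m+s)^2$. Hence $g'\in(2,m)$.

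The same Corollary shows that $4N$ divides $f(0,1)=6N(6N-1)g(0,1)$. So $g(0,1)$ is even, and $g\in(2,m)$.
\end{proof}

The classifying stack of the maximal torus of $G_N$ has Chow ring $\Z[\ell,s]$, with $m=2\ell$. By Lemmas~\ref{lem:root} and~\ref{lem:cubic}, the ideal of relations for this torus is contained in $(2\alpha,2\beta)$. Equality holds by Proposition~\ref{prop:relations}. Here $\beta=6\ell(6\ell+s)$ and $\alpha=\partial\beta$.

For odd $N$, the argument of Subsection~\ref{subsec:odd} gives
\[
\Rel_{G_N}(U)=\pi_*\bigl(2\beta\,\Z[\ell,s]\bigr).
\]
This pushforward is computed as in Lemma~\ref{lem:rho}, with $(6,N)$ in place of $(n,d)$ and the factor $2$ in place of $e$. It is generated by
\[
12(6N-1)c_1\qquad\text{and}\qquad 6(N-1)(3N-4)c_1^2-24N(3N-1)c_2.
\]
This proves Theorem~\ref{thm:elliptic} for odd $N$.

\subsection{The case of even $N$}
Both $G_N$ and $G=G_{2N}$ are now $\PGL_2\times\Gm$, and $\tau=2\lambda$. By Lemma~\ref{lem:root}, the ideal $\Rel_{G_N}(U)$ is generated by the image of $I_G$. The images of $\gamma_1$ and $\rho$ are
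\[
24(6N-1)\lambda\qquad\text{and}\qquad144\lambda^2-12N(3N-1)c_2.
\]
By Theorem~\ref{thm:main}, they generate all the relations after inverting $2$.

Localize at $2$. The two classes then generate $(8\lambda,4Nc_2)$. This ideal contains the image of
\[
\fd=(4\tau,\ 2\tau^2,\ \tau^3,\ \tau c_3,\ 4Nc_2)\subset R_G,
\]
so it suffices to prove that $I_G\subset\fd$.

Let $f\in I_G$ be homogeneous. Since $8\mid D$, Corollary~\ref{cor:kleinbound} shows that $f$ is divisible modulo $2$ by
\[
\Phi^2\equiv\tau^8+c_2^2\tau^4+c_3^2\tau^2.
\]
Hence $f\in\fd+2R_G$. Modulo $\fd$, it is therefore equal to $a\,c_2^i$ or to $a\,\tau c_2^i$, with $a\in\Z_{(2)}$.

Consider the homomorphism $R_G\to\Z_{(2)}[s]/(4Ns)$ given by $m=0$. It sends $\tau$ to $Ns$, $c_2$ to $-s^2$ and $c_3$ to $0$. It kills $f$ by Corollary~\ref{cor:bound}, and it kills $\fd$ because $N$ is even. Thus $4N\mid a$ in the first case and $4\mid a$ in the second. In both cases $f\in\fd$. This completes the proof of Theorem~\ref{thm:elliptic}.\qed

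\subsection{Del Pezzo surfaces}
\begin{proof}[Proof of Corollary~\ref{cor:dP}]
The anticanonical model of a del Pezzo surface of degree one is a sextic in $\P(1,1,2,3)$, see~\cite[Theorem III.3.5]{Kol96}. Positive multiples of the anticanonical class have no higher cohomology, so this description holds locally in families. Completing the square and the cube brings the equation to the form
\[
y^2=x^3+Ax+B,
\]
with $A$ and $B$ binary forms of degrees $4$ and $6$. Conversely, such an equation defines a smooth del Pezzo surface of degree one exactly when $x^3+Ax+B=0$ is smooth.

The graded changes of variables that preserve this shape consist of a linear substitution in the two variables of degree one, together with a rescaling $(x,y)\mapsto(u^2x,u^3y)$. Modulo the torus that defines the grading, they form the group $\GL_2=G_1$. Hence the stack of smooth del Pezzo surfaces of degree one is $\cW_1^{\mathrm{sm}}$, and Theorem~\ref{thm:elliptic} applies with $N=1$.
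\end{proof}

\end{document}
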